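\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\ensuremath{\mathsf{GL}}}
\newcommand{\GLs}{\ensuremath{\mathsf{GL_s}}}
\newcommand{\Lmu}{\ensuremath{\mathsf{L}_\mu}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sab}{{\sim}}
\newcommand{\win}{{\uparrow}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Set}{\mathsf{set}}
\newcommand{\Is}{\mathsf{is}}
\newcommand{\Not}{\mathsf{not}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{Case} #1:}

\title{Game Logic with Sabotage via While Loops}
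\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Game logic with sabotage} (\GLs) extends Parikh's game logic by moves
that change the rules of later play. Abou El Wafa and Platzer's theorems on its
expressiveness and axiomatization rest on a chain of intermediate logics and
proof transformations. Here the chain is replaced by one lemma about while loops
in lattices. Applied to sets of states, the lemma shows that \GLs{} and the
modal $\mu$-calculus are equiexpressive. Applied to formulas modulo provable
equivalence, it yields completeness. The latter theorem needs a correction,
because the original calculus is inconsistent. Soundness and completeness are
proved for a repaired calculus, with the language and semantics unchanged. The
same argument gives a complete extension of Parikh's calculus.
\end{abstract}

\section{Introduction}

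A game with repetition is solved by a fixpoint, and a fixpoint can be read as a
game that one of the players must bring to an end. Parikh's game logic \GL{}
\cite{Parikh} starts from games and the modal $\mu$-calculus \Lmu{} \cite{Kozen}
from fixpoints. The two do not quite meet: \GL{} is strictly less expressive
\cite{BGL}, and the completeness of Parikh's axioms is open \cite{EHKMV,Klo}.

Abou El Wafa and Platzer \cite{AP24} close the gap with \GLs, in which a player
can take possession of an atomic game. Their main theorems state that \GLs{} and
\Lmu{} are equiexpressive, and that Parikh's calculus with additional sabotage
axioms is sound and complete for \GLs. The proofs pass through recursive game
logic, its right-linear fragment and fixpoint logic with chop. They use five
translations and carry derivations across three calculi.

The proofs below use no intermediate logic and transform no derivations. A
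fixpoint formula is played as a while loop over one finite register. The key
observation is that the correctness of this loop takes a few lines of order
theory, and that these lines \emph{produce} the fixpoint without assuming that
it exists. They therefore apply to an algebra of formulas just as well as to a
power set. The completeness of \Lmu{} can then be used inside that algebra.

One of the two theorems cannot be proved as printed. Negation in \GLs{} also
exchanges the owners of sabotaged games, and this makes the monotonicity rule
unsound. In fact the calculus of \cite{AP24} derives every formula
(Proposition~\ref{prop:defect}). So its completeness holds vacuously and its
soundness is false. The repair made here asks for the premises of Parikh's rules
in every state of sabotage that the game concerned can bring about. It also
replaces the sabotage axioms by four simple equations and a substitution axiom.

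Three results are proved, each for neighbourhood and for Kripke structures.
Firstly, the equiexpressiveness theorem holds exactly as stated in \cite{AP24}
(Theorem~\ref{thm:equi}). Secondly, the repaired calculus is sound and complete
for all of \GLs{} (Theorem~\ref{thm:complete}). Thirdly, Parikh's calculus is
complete for \GL{} once axioms for a register are added (Theorem~\ref{thm:gl}).
The first proof is elementary. The other two rely, as \cite{AP24} does, on the
completeness of \Lmu, and on no other substantial result.

\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:gls} describe the two logics in terms of
lattices. Section~\ref{sec:expr} proves the loop lemma and equiexpressiveness.
Section~\ref{sec:ax} repairs the calculus and proves it complete. Two routine
verifications are in the appendices.

\paragraph{Related Work}
Both translations used here adapt earlier ones. Simultaneous fixpoints indexed
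by states of sabotage come from \cite{AP24}, as does the plan of reducing
completeness to \Lmu{} by a provable round trip. Fixpoints are encoded as
guarded loops with sabotage flags in \cite{AP24} and with control variables in
first-order game logic in \cite{AP22}; see also \cite{AP25}. The correctness
proof written out for this encoding in \cite{AP24} appeals to the soundness of
the calculus, whereas the one below needs no calculus. Replacing jumps by loops
and flags is folklore \cite{Harel}, and finite mutable state has been
axiomatized for Kleene algebra with tests \cite{GKM}. Reading \Lmu{} in lattices
that need not be complete is the method of modal $\mu$-algebras \cite{San}. Two
steps below are the rolling and fusion rules of fixpoint calculus \cite{Back};
both are proved where they are used.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Structures and Modal Lattices}
The symbols are propositional constants $p$, variables $x$ and atomic games $a$,
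infinitely many of each. A \emph{neighbourhood structure} $\N$ consists of a set
$W$, subsets $\N(p)\subseteq W$ and monotone maps $\N(a):\Pow(W)\to\Pow(W)$. It
is a \emph{Kripke structure} if each $\N(a)$ is the preimage map of a relation.

A \emph{modal lattice} is a bounded lattice with an order-reversing involution
$\neg$, elements $p$ satisfying $p\lor\neg p=\top$, and monotone maps $\dia a$.
Put $[a]u=\neg\dia a\neg u$. The lattice is \emph{Boolean} if it is a Boolean
algebra with complement $\neg$. Every structure makes $\Pow(W)$ a Boolean modal
lattice. A \emph{prefixpoint} of a monotone map $f$ is a $z$ with $f(z)\le z$,
and a \emph{postfixpoint} is a $z$ with $z\le f(z)$. A least prefixpoint or
greatest postfixpoint, if there is one, is a fixpoint.

\paragraph{The Modal $\mu$-Calculus}
The \Lmu{} formulas are
\[
F::=\top\mid\bot\mid p\mid\neg p\mid x\mid F\lor F\mid F\land F\mid
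\dia aF\mid[a]F\mid\mu x.F\mid\nu x.F .
\]
The value $F(v)$ under an assignment $v$ into a modal lattice is defined as
usual, with $\mu$ the least prefixpoint and $\nu$ the greatest postfixpoint. The
lattice \emph{interprets} $F$ if all extrema needed exist for all $v$. Values
are then monotone in $v$ and compatible with substitution. The De Morgan dual
$\overline F$, which leaves variables unchanged, satisfies
$\overline F(\neg v)=\neg F(v)$. Substitution always avoids capture, and tuples
are ordered componentwise.

\begin{lemma}[Beki\'c \cite{Bekic}]\label{lem:bekic}
From formulas $F_1,\dots,F_n$ and variables $z_1,\dots,z_n$ one can construct,
by substitution and $\mu$-binding, formulas $G_1,\dots,G_n$ with no $z_i$ free
such that $\vec G$ denotes the least prefixpoint of $\vec z\mapsto\vec F(\vec z)$
in every modal lattice that interprets the formulas of the construction.
\end{lemma}

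\begin{proof}
Let $E=\mu z_n.F_n$. Obtain $G_1,\dots,G_{n-1}$ inductively from the formulas
$F_i[E/z_n]$ with $i<n$, and let $G_n=E(G_1,\dots,G_{n-1})$. Then $\vec G$ is a
fixpoint. If $\vec t$ is a prefixpoint, then $E(t_1,\dots,t_{n-1})\le t_n$, so
$(t_i)_{i<n}$ is a prefixpoint of the smaller system. Hence $G_i\le t_i$ for
$i<n$, and then $G_n\le t_n$.
\end{proof}

Write $F\to G$ for $\overline F\lor G$. The \emph{monotone Kozen calculus}
derives closed formulas from propositional tautologies, renaming of bound
variables and the axiom $F[\mu x.F/x]\to\mu x.F$, using modus ponens and the
rules
\[
\frac{F\to G}{\dia aF\to\dia aG}\qquad\qquad
\frac{F[G/x]\to G}{\mu x.F\to G}.
\]
The \emph{normality axioms} are $[a]\top$ and $[a]F\land[a]G\to[a](F\land G)$.

\begin{theorem}[Enqvist, Seifan, Venema \cite{ESV}; Walukiewicz \cite{Wal}]
\label{thm:kozen}
Every closed \Lmu{} formula valid on neighbourhood structures is derivable in
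the monotone Kozen calculus. Every closed \Lmu{} formula valid on Kripke
structures is derivable when the normality axioms are added.
\end{theorem}

Each axiom and rule expresses a defining property of Boolean modal lattices or
of least prefixpoints. So the conclusion of a derivation has value $\top$ in
every Boolean modal lattice that interprets the formulas of the derivation and
satisfies the normality axioms, if these are used.

\section{Game Logic with Sabotage}\label{sec:gls}

\subsection{Syntax}

The formulas and games of \GLs{} are
\[
\varphi::=p\mid\neg\varphi\mid\varphi\lor\varphi\mid\dia\alpha\varphi
\qquad\quad
\alpha::=a\mid\sab a\mid{?\varphi}\mid\alpha\cup\alpha\mid\alpha;\alpha\mid
\alpha^\dd\mid\alpha^* ,
\]
with the usual abbreviations $\top,\bot,\land,\to,\leftrightarrow$ and
$[\alpha]\varphi=\neg\dia\alpha\neg\varphi$. An occurrence of $\sab a$
\emph{sabotages} $a$. An \emph{$S$-formula} or \emph{$S$-game} sabotages only
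members of the set $S$, so \GL{} is the case $S=\emptyset$.

\begin{definition}
A \emph{game lattice over $S$} is a modal lattice in which every $S$-game
$\alpha$ acts as a monotone map $\dia\alpha$, subject to
\begin{equation}\label{eq:game}
\begin{gathered}
\dia{?\varphi}u=\varphi\land u,\qquad
\dia{\alpha\cup\beta}u=\dia\alpha u\lor\dia\beta u,\qquad
\dia{\alpha;\beta}u=\dia\alpha\dia\beta u,\\
\dia{\alpha^\dd}u=\neg\dia\alpha\neg u,\qquad
\dia{\alpha^*}u\text{ is the least prefixpoint of }z\mapsto u\lor\dia\alpha z .
\end{gathered}
\end{equation}
Here and below an $S$-formula also stands for its value in the lattice.
\end{definition}

Three derived games are used:
$\alpha\cap\beta=(\alpha^\dd\cup\beta^\dd)^\dd$,
$\alpha^\times=((\alpha^\dd)^*)^\dd$ and $\win\varphi=(?\neg\varphi)^\dd$.
By \eqref{eq:game}, $\dia{\alpha\cap\beta}u=\dia\alpha u\land\dia\beta u$ and
$\dia{\win\varphi}u=\varphi\lor u$, and $\dia{\alpha^\times}u$ is the greatest
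postfixpoint of $z\mapsto u\land\dia\alpha z$.

\subsection{Semantics}

A \emph{context} $c$ gives each atomic game an owner: nobody ($\varnothing$),
Angel ($\Diamond$) or Demon ($\square$). Its \emph{support}, the set of owned
games, is finite. Let $\Cx_S$ be the set of contexts with support in $S$, and
$1$ the context with empty support. The context $\bar c$ exchanges $\Diamond$
and $\square$. The product $ce$ agrees with $e$ on the support of $e$ and with
$c$ elsewhere. It is associative, $\overline{ce}=\bar c\,\bar e$, and contexts
with disjoint supports commute.

A context $c$ is identified with the game that plays, in a fixed order, $\sab a$
for each $a$ with $c(a)=\Diamond$ and $(\sab a)^\dd$ for each $a$ with
$c(a)=\square$. In particular $\sab a$ is a context. Read $\dia1\varphi$ as
$\varphi$.

Given $\N$, the families $U=(U_c)_{c\in\Cx_S}$ of subsets of $W$ form a complete
lattice $\Pow(W)^{\Cx_S}$. It becomes a game lattice over $S$ by
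\eqref{eq:game} and
\begin{gather*}
\sem p_c=\N(p),\qquad(\neg U)_c=W\setminus U_{\bar c},\qquad
(\dia{\sab a}U)_c=U_{c\cdot\sab a},\\
(\dia aU)_c=\N(a)(U_c),\quad U_c,\quad\emptyset
\qquad\text{for }c(a)=\varnothing,\ \Diamond,\ \square\text{ respectively.}
\end{gather*}
It follows that $(\dia cU)_e=U_{ec}$. When $S$ contains all atomic games, this
is the semantics of \cite{AP24}. Restricting families to a smaller $\Cx_S$
commutes with negation and with all $S$-games; for iteration this is because
restriction preserves unions, and hence fixpoint approximants. So the value
$\sem\varphi_c$ can be computed over any $S$ such that $\varphi$ is an
$S$-formula and $c\in\Cx_S$. The formula is \emph{true} at the states in
$\sem\varphi_1$, and \emph{valid} if it is true at all states of all structures.

\section{Expressiveness}\label{sec:expr}

\subsection{Sabotage as Simultaneous Fixpoints}\label{sec:tomu}

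Let $S$ be finite and $C=\Cx_S$, and take variables $\vec x=(x_c)_{c\in C}$.
Each $S$-formula $\varphi$ is translated to a tuple
$\vec\varphi=(\varphi_c)_{c\in C}$ of closed \Lmu{} formulas, and each $S$-game
$\alpha$ to a tuple $\vec\alpha=(\alpha_c)_{c\in C}$ of formulas in $\vec x$:
\begin{align*}
p_c&=p &
(\neg\varphi)_c&=\overline{\varphi_{\bar c}} &
(\varphi\lor\psi)_c&=\varphi_c\lor\psi_c\\
(\dia\alpha\varphi)_c&=\alpha_c(\vec\varphi) &
(\sab a)_c&=x_{c\cdot\sab a} &
(?\varphi)_c&=\varphi_c\land x_c\\
(\alpha\cup\beta)_c&=\alpha_c\lor\beta_c &
(\alpha;\beta)_c&=\alpha_c(\vec\beta) &
(\alpha^\dd)_c&=\overline{\alpha_{\bar c}}\big((x_{\bar e})_{e\in C}\big).
\end{align*}
The formula $a_c$ is $\dia ax_c$, $x_c$ or $\bot$ for
$c(a)=\varnothing,\Diamond,\square$ respectively. The tuple for $\alpha^*$ is
the one that Lemma~\ref{lem:bekic} constructs for
$\vec z\mapsto\vec x\lor\vec\alpha(\vec z)$.

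\begin{proposition}[Correct Translation into \Lmu]\label{prop:tomu}
In every structure, $\sem\varphi_c$ is the value of $\varphi_c$ in $\Pow(W)$,
and $(\dia\alpha U)_c=\alpha_c(U)$.
\end{proposition}

\begin{proof}
By induction. Each clause is the corresponding clause of the semantics in
$\Pow(W)^C$, written in components.
\end{proof}

\subsection{Fixpoints as While Loops}

The converse translation keeps the name of the last variable reached in a
register.

\begin{definition}
Let $V$ be a finite nonempty set of variables. A \emph{register} for $V$ in a
game lattice $L$ consists of games $\Set_x$ and formulas $\Is_x$ for $x\in V$.
Some symbols are reserved for it, and the others are called \emph{ordinary}. For
all $x,y\in V$ and $u\in L$ it is required that
\begin{itemize}
\item[(R1)] $\dia{\Set_x}$ preserves $\lor,\land,\top,\bot$, fixes $p$ and
$\neg p$ for ordinary $p$, and commutes with $\dia a$ and $[a]$ for ordinary $a$;
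\item[(R2)] $\dia{\Set_x}\dia{\Set_y}u=\dia{\Set_y}u=\dia{\Set_x^\dd}\dia{\Set_y}u$;
\item[(R3)] $\dia{\Set_x}\Is_y$ is $\top$ if $x=y$ and $\bot$ otherwise.
\end{itemize}
An element is \emph{stable} if every $\dia{\Set_x}$ fixes it.
\end{definition}

By (R1) and (R2) the stable elements form a modal lattice $L^\circ$ for the
ordinary symbols. Each $u\in L$ determines an assignment $v_u:V\to L^\circ$ by
$v_u(x)=\dia{\Set_x}u$. Every assignment $v:V\to L^\circ$ arises in this way,
namely from $u=\bigvee_{x\in V}(\Is_x\land v(x))$.

The \emph{sabotage register} reserves atomic games $R=\{r_x:x\in V\}$. It takes
$\Is_x=\dia{r_x}\top$, and for $\Set_x$ the context that gives $r_x$ to Angel
and the rest of $R$ to Demon. In $\Pow(W)^{\Cx_R}$ both $\dia{\Set_x}$ and its
dual send $U$ to the constant family of one of its components, and (R1)--(R3)
are immediate. The stable elements there are the constant families, so they form
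a copy of the modal lattice $\Pow(W)$.

Put $\Not_x=\bigvee_{y\ne x}\Is_y$. An \Lmu{} formula $F$ is translated to a
game $F^\natural$ as follows, where $\ell$ is $\top,\bot,p$ or $\neg p$:
\begin{align*}
\ell^\natural&={?\ell};\win\top &
(F\lor G)^\natural&=F^\natural\cup G^\natural &
(\dia aF)^\natural&=a;F^\natural\\
x^\natural&=\Set_x &
(F\land G)^\natural&=F^\natural\cap G^\natural &
([a]F)^\natural&=a^\dd;F^\natural
\end{align*}
\[
(\mu x.F)^\natural=\Set_x;(?\Is_x;F^\natural)^*;{?\Not_x}
\qquad\quad
(\nu x.F)^\natural=\Set_x;(\win\Not_x;F^\natural)^\times;\win\Is_x .
\]
Both loops repeat $F^\natural$ while the register holds $x$.

\begin{lemma}[Loop Lemma]\label{lem:loop}
Let $L$ be a game lattice with a register for $V$. Let $F$ have only ordinary
symbols, with all its free and bound variables in $V$. Then $L^\circ$ interprets
$F$, and
\[
\dia{F^\natural}u=F(v_u)\qquad\text{for all }u\in L .
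\]
\end{lemma}

\begin{proof}
By induction on $F$. The cases other than fixpoints follow directly from
\eqref{eq:game}.

\case{$\mu x.F$}
Fix $u$ and define monotone maps $g:L\to L^\circ$ and $j:L^\circ\to L$ by
\[
g(z)=\dia{F^\natural}z,\qquad j(t)=(\Not_x\land u)\lor(\Is_x\land t).
\]
By (R1) and (R3), $v_{j(t)}=v_u[x\mapsto t]$. So the induction hypothesis gives
$g(j(t))=F(v_u[x\mapsto t])$. By \eqref{eq:game}, $j\circ g$ has a least
prefixpoint $Z$, and $\dia{(\mu x.F)^\natural}u=\dia{\Set_x}Z$.

Put $m=g(Z)$. Then $Z=j(m)$, whence $\dia{\Set_x}Z=m$ and $g(j(m))=m$. If
$t\in L^\circ$ satisfies $g(j(t))\le t$, then $j(t)$ is a prefixpoint of
$j\circ g$. So $Z\le j(t)$ and $m\le g(j(t))\le t$. Thus $m$ is the least
prefixpoint of $t\mapsto F(v_u[x\mapsto t])$ in $L^\circ$. Since every
assignment is some $v_u$, the lattice $L^\circ$ interprets $\mu x.F$.

\case{$\nu x.F$}
Take $j(t)=(\Is_x\lor u)\land(\Not_x\lor t)$. Again $v_{j(t)}=v_u[x\mapsto t]$,
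and now $Z$ is the greatest postfixpoint of $j\circ g$. The same argument
applies with the inequalities reversed.
\end{proof}

\begin{theorem}[Equiexpressiveness]\label{thm:equi}
\GLs{} and \Lmu{} are equiexpressive on neighbourhood structures, and hence on
Kripke structures. So is right-linear game logic.
\end{theorem}

\begin{proof}
A \GLs{} formula $\varphi$ is true at the same states as $\varphi_1$ by
Proposition~\ref{prop:tomu}. For a closed \Lmu{} formula $F$, take a sabotage
register for its variables with $R$ disjoint from $F$. By Lemma~\ref{lem:loop}
in $\Pow(W)^{\Cx_R}$, the formula $\dia{F^\natural}\bot$ is true at the same
states as $F$. Right-linear game logic, which is not used in this paper, is
treated in Appendix~\ref{app:rl}.
\end{proof}

\section{Axiomatization}\label{sec:ax}

\subsection{The Monotonicity Rule}

The calculus of \cite[Section 6.4]{AP24} includes all propositional tautologies,
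Parikh's axioms, and Parikh's rule that infers
$\dia\alpha\varphi\to\dia\alpha\psi$ from $\varphi\to\psi$.

\begin{proposition}[Inconsistency]\label{prop:defect}
No calculus with all tautologies and this rule is sound for \GLs. The calculus
of \cite{AP24} derives every formula.
\end{proposition}

\begin{proof}
Let $\theta=\dia a\top$. If $c(a)=\Diamond$, then $\sem\theta_c=W$ and
$\sem\theta_{\bar c}=\emptyset$, so $\sem{\theta\land\neg\theta}_c=W$. Hence
\begin{equation}\label{eq:bad}
\dia{\sab a}(\theta\land\neg\theta)\to\dia{\sab a}\bot
\end{equation}
is false at every state of every structure. But it follows from a tautology by
one application of the rule.

The calculus of \cite{AP24} has the axioms
$\dia{\sab a;a}\varphi\leftrightarrow\dia{\sab a}\varphi$ and
$\neg\dia{(\sab a)^\dd;a}\varphi$. It also proves that $\dia{\sab a}$
distributes over $\land$, and that $\dia{\sab a}\varphi\leftrightarrow\varphi$
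if $a$ does not occur in $\varphi$ \cite[Appendix A.2]{AP24}. So it proves
$\dia{\sab a}\top$, and the first axiom gives $\dia{\sab a}\theta$. The second
axiom and the duality axiom give $\dia{\sab a}\neg\theta$. With \eqref{eq:bad}
these yield $\dia{\sab a}\bot$, and hence $\bot$.
\end{proof}

\subsection{A Proof Calculus for Game Logic with Sabotage}

The rule fails because its premise speaks only about the context $1$, while a
game can end in another. For finite $S$ define the \GLs{} formula
\[
\varphi\Rightarrow_S\psi\quad:=\quad
\bigwedge_{c\in\Cx_S}\big(\dia c\varphi\to\dia c\psi\big),
\]
and define $\Leftrightarrow_S$ in the same way. For $S=\emptyset$ these are
$\to$ and $\leftrightarrow$.

Suppose $\alpha$ sabotages nothing in the support of $c$. Its
\emph{specialization} $\alpha|_c$ replaces the atomic game $a$ by $?\top$ if
$c(a)=\Diamond$ and by $?\bot$ if $c(a)=\square$, with the owners exchanged
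beneath negations and duals. That is,
$(\beta^\dd)|_c=(\beta|_{\bar c})^\dd$ and $(\neg\psi)|_c=\neg(\psi|_{\bar c})$,
and specialization commutes with the other constructors.

The calculus $\vdash$ has all propositional tautologies and, for every finite
$S$, the following axioms. Parikh's are on the left.
\begin{align*}
\dia{?\varphi}\psi&\Leftrightarrow_S\varphi\land\psi &
\text{(S1)}\quad&\dia cp\Leftrightarrow_Sp\\
\dia{\alpha\cup\beta}\varphi&\Leftrightarrow_S\dia\alpha\varphi\lor\dia\beta\varphi &
\text{(S2)}\quad&\dia c\neg\varphi\Leftrightarrow_S\neg\dia{\bar c}\varphi\\
\dia{\alpha;\beta}\varphi&\Leftrightarrow_S\dia\alpha\dia\beta\varphi &
\text{(S3)}\quad&\dia c(\varphi\lor\psi)\Leftrightarrow_S\dia c\varphi\lor\dia c\psi\\
\dia{\alpha^\dd}\varphi&\Leftrightarrow_S\neg\dia\alpha\neg\varphi &
\text{(S4)}\quad&\dia c\dia e\varphi\Leftrightarrow_S\dia{ce}\varphi\\
\varphi\lor\dia\alpha\dia{\alpha^*}\varphi&\Rightarrow_S\dia{\alpha^*}\varphi &
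\text{(S5)}\quad&\dia c\dia\alpha\varphi\Leftrightarrow_S\dia{\alpha|_c}\dia c\varphi
\end{align*}
In (S5), $\alpha$ must sabotage nothing in the support of $c$. The rules are
modus ponens and, for $S$-games $\alpha$,
\[
\text{(M)}\ \ \frac{\varphi\Rightarrow_S\psi}
{\dia\alpha\varphi\Rightarrow_S\dia\alpha\psi}
\qquad\qquad
\text{(FP)}\ \ \frac{\varphi\lor\dia\alpha\psi\Rightarrow_S\psi}
{\dia{\alpha^*}\varphi\Rightarrow_S\psi}.
\]
For Kripke structures add the normality axioms $[a]\top$ and
$[a]\varphi\land[a]\psi\to[a](\varphi\land\psi)$.

With $S=\emptyset$, the left column and the rules are exactly Parikh's calculus.
Axiom (S5) is the analogue of the assignment axiom of dynamic logic. It combines
the axioms of \cite{AP24} for playing a sabotaged game with the law, derived
there, for moving a sabotage past an unrelated game.

\begin{proposition}[Soundness]\label{prop:sound}
Every provable formula is valid. Every formula provable with the normality
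axioms is valid on Kripke structures.
\end{proposition}

The proof is in Appendix~\ref{app:sound}.

\subsection{Completeness of Game Logic with Sabotage}\label{sec:complete}

For finite $T$ let $L_T$ be the set of $T$-formulas, ordered by
$\vdash\varphi\Rightarrow_T\psi$, with equivalent formulas identified.

\begin{lemma}[Formula Lattice]\label{lem:lind}
$L_T$ is a game lattice over $T$ in which \textup{(S1)--(S5)} hold as equations.
If $R\subseteq T$, the sabotage register is a register in $L_T$. The lattice
$L_R^\circ$ is Boolean, and its order is provable implication.
\end{lemma}

\begin{proof}
Let $B$ be the Boolean algebra of all formulas modulo provable equivalence. By
definition, $\psi\mapsto(\dia c\psi)_c$ is an order embedding of $L_T$ into
$B^{\Cx_T}$. By (S1)--(S3) it sends $p$ to a constant tuple, $\lor$ to the join,
and $\neg$ to the order-reversing involution $(b_c)_c\mapsto(\neg b_{\bar c})_c$.
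Rule (M) makes each $\dia\alpha$ well defined and monotone, so $L_T$ is a modal
lattice. Parikh's axioms and (FP) give \eqref{eq:game}, and (S1)--(S5) with
$S=T$ are the stated equations.

Law (R1) follows from (S1)--(S3) and from (S5) for $a$ and $a^\dd$. Law (R2)
follows from (S2) and (S4), and (R3) from (S5) for $r_y$.

For stable $\psi\in L_R$ and $c\in\Cx_R$, axiom (S4) gives
$\dia c\psi=\dia c\dia{\Set_x}\psi=\dia{\Set_x}\psi=\psi$. So stable elements
are sent to constant tuples, and $L_R^\circ$ is a Boolean subalgebra of $B$.
\end{proof}

For the rest of this subsection fix a valid $S$-formula $\varphi$, with $S$
finite, and let $C=\Cx_S$. By Proposition~\ref{prop:tomu} the formula
$\varphi_1$ is valid. Fix a derivation $D$ of it by Theorem~\ref{thm:kozen}. Let
$V$ contain all variables in $D$ and in the formulas used to construct
$\vec\varphi$. Take a sabotage register for $V$ with $R$ disjoint from $S$ and
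from the symbols of $\varphi$ and $D$, and put $L=L_{S\cup R}$. By
Lemma~\ref{lem:loop}, $L^\circ$ interprets every \Lmu{} formula over $V$ and the
ordinary symbols. In the next three lemmas such formulas are evaluated in
$L^\circ$.

For $c\in C$ the map $\dia c$ commutes with each $\dia{\Set_x}$ by (S4), so it
preserves stability. For $u\in L^\circ$ put $\hat u=(\dia cu)_{c\in C}$. The aim
is to show $\hat\varphi=\vec\varphi$. The one obstacle is that iteration is
translated to a \emph{tuple} of fixpoints, whereas (FP) takes a single
invariant. Two lemmas show that the component at $1$ determines the whole tuple.

Let $F|_c$ result from $F$ by replacing $\dia aG$ and $[a]G$ with $G$ and $\top$
where $c(a)=\Diamond$, and with $\bot$ and $G$ where $c(a)=\square$. This
operation commutes with substitution and with binders, and
$\overline F|_c=\overline{F|_{\bar c}}$.

\begin{lemma}[Specialization]\label{lem:spec}
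$\dia c\big(F(v)\big)=F|_c(\dia c\circ v)$ for $c\in C$ and $v:V\to L^\circ$.
\end{lemma}

\begin{proof}
The game $F^\natural$ sabotages only members of $R$. The games $F^\natural|_c$
and $(F|_c)^\natural$ act in the same way, because $?\top$ and $(?\top)^\dd$ act
as the identity, while $?\bot$ and $(?\bot)^\dd$ act as the constants $\bot$ and
$\top$. Write $v=v_u$. By Lemma~\ref{lem:loop} and (S5),
\[
\dia c\big(F(v_u)\big)=\dia c\dia{F^\natural}u=\dia{(F|_c)^\natural}\dia cu
=F|_c(v_{\dia cu}),
\]
and $v_{\dia cu}=\dia c\circ v_u$.
\end{proof}

For tuples $\vec v\in(L^\circ)^C$ define $(H_c\vec v)_e=v_{ce}$ and
$(J\vec v)_e=\neg v_{\bar e}$. Then $JH_{\bar c}=H_cJ$.

\begin{lemma}[Reindexing]\label{lem:reindex}
For all subformulas $\psi$ and subgames $\alpha$ of $\varphi$, and all $c\in C$,
\[
\vec\psi|_c=H_c\vec\psi\qquad\text{and}\qquad
\vec\alpha|_c\circ H_c=H_c\circ\vec\alpha .
\]
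\end{lemma}

\begin{proof}
By induction, for all $c$ at once. As $H_c$ preserves joins and meets, the cases
of $p$, $\lor$, $\dia\alpha\psi$, test, choice and composition are immediate.

\case{$a$ and $\sab a$}
For $a$, component $e$ of either side at $\vec v$ is $\dia av_{ce}$, $v_{ce}$ or
$\bot$, for $(ce)(a)=\varnothing,\Diamond,\square$ respectively. For $\sab a$ it
is $v_{ce\cdot\sab a}$.

\case{$\neg\psi$ and $\alpha^\dd$}
The translations are $J\vec\psi$ and $J\circ\vec\alpha\circ J$. Their
specializations are $J(\vec\psi|_{\bar c})$ and
$J\circ\vec\alpha|_{\bar c}\circ J$. Apply the induction hypothesis for $\bar c$
and the identity $JH_{\bar c}=H_cJ$.

\case{$\alpha^*$}
Fix $\vec v$ and put $f(\vec z)=\vec v\lor\vec\alpha(\vec z)$ and
$g(\vec z)=H_c\vec v\lor\vec\alpha|_c(\vec z)$. The induction hypothesis gives
$gH_c=H_cf$. Specialization commutes with the construction of
Lemma~\ref{lem:bekic}. So the claim is that $\vec n=H_c\vec m$, where $\vec m$
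and $\vec n$ are the least prefixpoints of $f$ and $g$.

From $g(H_c\vec m)=H_cf(\vec m)\le H_c\vec m$ follows $\vec n\le H_c\vec m$.
Conversely, $t_k=\bigwedge\{n_e:ce=k\}$ defines the greatest tuple $\vec t$ with
$H_c\vec t\le\vec n$. Since $H_cf(\vec t)=g(H_c\vec t)\le g(\vec n)\le\vec n$,
it satisfies $f(\vec t)\le\vec t$. Hence $\vec m\le\vec t$ and
$H_c\vec m\le\vec n$.
\end{proof}

\begin{lemma}[Provable Correctness]\label{lem:main}
For all subformulas $\psi$ and subgames $\alpha$ of $\varphi$, and all
$u\in L^\circ$, the elements $\psi$ and $\dia\alpha u$ are stable, and
\[
\hat\psi=\vec\psi\qquad\text{and}\qquad
\widehat{\dia\alpha u}=\vec\alpha(\hat u).
\]
\end{lemma}

\begin{proof}
No member of $R$ occurs in $\alpha$. So $\dia\alpha$ commutes with each
$\dia{\Set_x}$ by (S5), and stability follows. The equations are proved by
induction. By (S1)--(S3) the map $u\mapsto\hat u$ sends $p$ to $\vec p$,
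preserves joins and meets, and turns $\neg$ into $J$. The case of $a$ is (S5),
and that of $\sab a$ is (S4). With \eqref{eq:game} this settles everything but
iteration.

\case{$\alpha^*$}
Let $Z=\dia{\alpha^*}u$, and let $m_c=(\alpha^*)_c(\hat u)$, so that $\vec m$ is
the least prefixpoint of $\vec z\mapsto\hat u\lor\vec\alpha(\vec z)$. From
$Z=u\lor\dia\alpha Z$ the induction hypothesis gives
$\hat Z=\hat u\lor\vec\alpha(\hat Z)$. Hence $\vec m\le\hat Z$.

By (S4), applying $\dia c$ to the components of $\hat u$ gives $H_c\hat u$. So
Lemmas~\ref{lem:spec} and~\ref{lem:reindex} yield
\[
\dia cm_1=(\alpha^*)_1|_c\,(H_c\hat u)=(\alpha^*)_c(\hat u)=m_c ,
\]
that is, $\widehat{m_1}=\vec m$. The induction hypothesis now gives
$u\lor\dia\alpha m_1=u\lor\alpha_1(\vec m)\le m_1$. Therefore $Z\le m_1$, and
$\hat Z\le\widehat{m_1}=\vec m$.
\end{proof}

\begin{theorem}[\GLs{} Completeness]\label{thm:complete}
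A \GLs{} formula is valid iff it is provable. It is valid on Kripke structures
iff it is provable with the normality axioms.
\end{theorem}

\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Let $\varphi$ be valid, and put
$\chi=\dia{(\varphi_1)^\natural}\bot$. In $L$, Lemmas~\ref{lem:main}
and~\ref{lem:loop} give $\varphi=\varphi_1=\chi$, so
$\vdash\varphi\leftrightarrow\chi$.

The lattice $L_R^\circ$ is Boolean by Lemma~\ref{lem:lind} and interprets the
formulas of $D$ by Lemma~\ref{lem:loop}. So $\varphi_1$ has value $\top$ there.
By Lemma~\ref{lem:loop} that value is $\chi$. Hence $\vdash\chi$ and
$\vdash\varphi$.

For Kripke structures, take $D$ from the second part of Theorem~\ref{thm:kozen}
and form the lattices with the extended calculus. Then $L_R^\circ$ satisfies the
normality axioms, because its order is provable implication.
\end{proof}

\subsection{Completion of Parikh's Calculus}

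The completion in \cite[Section 6.6]{AP24} reads sabotage moves as new atomic
games, and so inherits the derivation of Proposition~\ref{prop:defect}. A sound
completion is obtained by axiomatizing the register directly. For finite
nonempty $V$, reserve atomic games $\Set_x$ and propositional constants $\Is_x$
for $x\in V$. The \emph{register axioms} are the \GL{} formulas
\begin{gather*}
\dia{\Set_x}p\leftrightarrow p\qquad
\dia{\Set_x}\neg\psi\leftrightarrow\neg\dia{\Set_x}\psi\qquad
\dia{\Set_x}(\psi\lor\chi)\leftrightarrow\dia{\Set_x}\psi\lor\dia{\Set_x}\chi\\
\dia{\Set_x}\Is_x\qquad\neg\dia{\Set_x}\Is_y\ \ (x\ne y)\qquad
\dia{\Set_x}\dia{\Set_y}\psi\leftrightarrow\dia{\Set_y}\psi\\
\dia{\Set_x}\dia\alpha\psi\leftrightarrow\dia\alpha\dia{\Set_x}\psi ,
\end{gather*}
where $p$ and all symbols of $\alpha$ are ordinary.

\begin{theorem}[\GL{} Completeness]\label{thm:gl}
A \GL{} formula $\varphi$ is valid iff it is provable in Parikh's calculus from
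the register axioms, for some $V$ and some reserved symbols not occurring in
$\varphi$. The same holds for Kripke structures with the normality axioms added.
\end{theorem}

\begin{proof}
For soundness, extend $\N$ to the states $W\times V$. Ordinary symbols act on
each copy $W\times\{x\}$ as in $\N$, the game $\Set_y$ moves from $(w,x)$ to
$(w,y)$, and $\Is_y$ holds on $W\times\{y\}$. This is a Kripke structure if $\N$
is. Formulas and games with only ordinary symbols are evaluated on each copy as
in $\N$, so the register axioms hold everywhere. Parikh's calculus preserves
truth throughout a structure. Hence $\varphi$ is true throughout the extension,
and so throughout $\N$.

For completeness, choose $D$ and $V$ as in Section~\ref{sec:complete} with
$S=\emptyset$, and reserve symbols outside $\varphi$ and $D$. The \GL{} formulas
modulo provable equivalence form a Boolean game lattice $L$ with a register. The
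proof of Lemma~\ref{lem:main} applies to it: the last register axiom gives
stability, and as $C=\{1\}$, neither the sabotage axioms nor
Lemmas~\ref{lem:spec} and~\ref{lem:reindex} are needed. So $\varphi=\varphi_1$
in $L^\circ$, and $\varphi_1=\top$ there by $D$.
\end{proof}

\section{Conclusion}

Iteration and a finite register suffice to construct the fixpoints of \Lmu{} in
any game lattice. In the lattice of winning regions this gives the
equiexpressiveness of \GLs{} and \Lmu. In the lattice of formulas it gives
completeness, once Parikh's rules are made to respect the contexts that sabotage
can reach.

\paragraph{Future Research}
By Theorem~\ref{thm:gl}, Parikh's calculus is complete exactly if the register
axioms are conservative over it. Whether they are is not settled here.

\appendix

\section{Soundness of the Calculus}\label{app:sound}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
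Fix a structure. Since $\bar1=1$, the connectives are classical in the context
$1$, and no game is owned there. This covers tautologies, modus ponens and, on
Kripke structures, normality. It also shows that $\varphi\Rightarrow_S\psi$ is
true at all states iff $\sem\varphi_c\subseteq\sem\psi_c$ for all $c\in\Cx_S$.
Parikh's axioms thus hold by \eqref{eq:game}. Restriction to $\Cx_S$ commutes
with $S$-games, so (M) and (FP) express monotonicity and leastness in
$\Pow(W)^{\Cx_S}$.

Axioms (S1)--(S4) follow from $(\dia cU)_e=U_{ec}$, which also shows that
$\dia c$ preserves all unions and intersections. For (S5), prove
\[
\dia c\dia\alpha U=\dia{\alpha|_c}\dia cU\qquad\text{and}\qquad
\dia c\sem\psi=\sem{\psi|_c}
\]
by simultaneous induction on $\alpha$ and $\psi$, for all $c$ whose support they
do not sabotage. For an atomic game $a$, the owner $(ec)(a)$ is $c(a)$ if $a$ is
in the support of $c$, and $e(a)$ otherwise, which gives the equation at each
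$e$. A move $\sab a$ commutes with $c$ because the supports are disjoint.
Negation and dual use (S2) and the induction hypothesis for $\bar c$. For
iteration, $\dia c$ preserves unions, so by the induction hypothesis it maps the
approximants of $\dia{\alpha^*}U$ to those of $\dia{(\alpha|_c)^*}\dia cU$. The
remaining cases are immediate.
\end{proof}

\section{Right-linear Game Logic}\label{app:rl}

This logic \cite{AP24} has game variables $x$ and recursive games
$\mathsf rx.\alpha$ in place of sabotage and iteration. Variables denote
monotone maps on $\Pow(W)$, and $\mathsf rx.\alpha$ is a least fixpoint among
such maps. Tests are closed. Within $\mathsf rx.\alpha$, the variable $x$ lies
under an even number of duals and is not free in the left part of any
composition.

\begin{proof}[Proof of the remaining part of Theorem~\ref{thm:equi}]
Consider a closed formula. De Morgan's laws push all duals down to atomic games
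and tests, using $\cap$ and a greatest fixpoint binder $\bar{\mathsf r}$. Define
\Lmu{} formulas $\varphi'$ and $\alpha\triangleright K$, for an \Lmu{} formula
$K$, by
\begin{align*}
a\triangleright K&=\dia aK & {?\varphi}\triangleright K&=\varphi'\land K &
x\triangleright K&=x\\
a^\dd\triangleright K&=[a]K &
(?\varphi)^\dd\triangleright K&=\overline{\varphi'}\lor K &
(\alpha;\beta)\triangleright K&=\alpha\triangleright(\beta\triangleright K).
\end{align*}
The operations $\cup,\cap,\mathsf r,\bar{\mathsf r}$ become
$\lor,\land,\mu,\nu$, avoiding capture. The map $\varphi\mapsto\varphi'$ fixes
$p$, respects the Boolean connectives, and sends $\dia\alpha\varphi$ to
$\alpha\triangleright\varphi'$.

By induction, $\varphi'$ is equivalent to $\varphi$, and under any
interpretation $I$ of its variables a subgame $\alpha$ sends $X\subseteq W$ to
the value of $\alpha\triangleright y$ at $y\mapsto X$, $x\mapsto I(x)(X)$, where
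$y$ is fresh. For a composition this uses that its left part is closed. For a
binder, the induction hypothesis shows that evaluation at $X$ sends the
approximants of the fixpoint of maps to those of the fixpoint of sets.

Conversely, define $F^\sharp$ like $F^\natural$, except that $x^\sharp=x$,
$(\mu x.F)^\sharp=\mathsf rx.F^\sharp$ and
$(\nu x.F)^\sharp=\bar{\mathsf r}x.F^\sharp$. This game is right-linear, and
$F^\sharp\triangleright\bot$ is $F$ up to simplification of Boolean constants.
So a closed $F$ is equivalent to $\dia{F^\sharp}\bot$.
\end{proof}

\end{document}
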